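\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\pr{{\rm pr}}
\def\rd{{\rm d}}
\def\re{{\rm e}}
\def\tr{{\rm tr}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\R{\mathbb{R}}

\begin{document}
\title{Lie Symmetries and Exact Difference Schemes for Ordinary Differential Equations of Any Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every system of ordinary differential equations of order $n\ge2$ can be replaced by a difference scheme with the same solutions and the same point symmetries. The scheme uses $\max(n+1,4)$ points, and its lattice is given by one formula that requires no knowledge of the symmetries. For any order $n\ge1$ and any finite-dimensional symmetry algebra we also find the least number of points of an exact invariant scheme near a generic point. It is $\max(n,d)+1$, where $d\le3$ is the dimension of the algebra induced on a solution by its stabilizer. A single second order equation needs the fourth point precisely when it is linearizable.
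\end{abstract}

\section{Introduction}

Our aim is to decide which ordinary differential equations (ODEs) can be discretized without losing any solutions or symmetries, and how many lattice points this takes. The equations considered are the systems
\begin{equation}\label{ode}
y^{(n)}=F(x,y,y',\dots,y^{(n-1)}),\qquad y\in\R^m,\quad n\ge1,
\end{equation}
where $F$ is smooth on an open set $M$ in the space of the variables $z=(x,y,\dots,y^{(n-1)})$. We write $D=\partial_x+y'\partial_y+\dots+F\partial_{y^{(n-1)}}$ for the derivative along solutions.

Put $P_k=(x_k,y_k)$. A difference scheme on $N$ points consists of $m+1$ equations
\begin{gather}
E_a(P_k,\dots,P_{k+N-1})=0,\qquad a=0,\dots,m,\label{scheme}\\
\det\frac{\partial(E_0,\dots,E_m)}{\partial(x_{k+N-1},y_{k+N-1})}\ne0.\label{jac}
\end{gather}
One equation fixes the lattice and may contain a parameter. The others go into (\ref{ode}) in the continuous limit. As usual we require $N\ge n+1$, since an $n$th derivative has to be approximated. An equation may be a condition on fewer than $N$ consecutive points. It is then imposed on all such groups of points, including those among the initial data. A solution is a sequence of points $P_k$ with $x_k$ increasing, and a solution consisting of $N$ points is called a stencil.

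We call the scheme \emph{exact} if it has two properties:
\begin{description}
\item{ i)} Each of its solutions lies on a solution curve of (\ref{ode}).
\item{ii)} Each compact arc of a solution curve of (\ref{ode}) carries, for suitable values of the parameter, solutions of the scheme that divide it into arbitrarily short pieces.
\end{description}
The scheme is \emph{invariant} under a point transformation if the transformation takes stencils into stencils. Invariance under the flow of a vector field $X=\xi(x,y)\partial_x+\phi(x,y)\partial_y$ implies that, on every stencil,
\begin{equation}\label{prd}
\pr^DX(E_a)=0,\qquad \pr^DX=\sum_k\bigl[\xi(P_k)\partial_{x_k}+\phi(P_k)\partial_{y_k}\bigr].
\end{equation}

Let us recall what is known. Exact schemes on a fixed lattice are classical \cite{Po82,Mi94}, but a fixed lattice is destroyed by most transformations that move $x$. Invariant schemes on variable lattices go back to Dorodnitsyn \cite{Do91} and are reviewed in \cite{LW06}.

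Rodr\'{\i}guez and Winternitz \cite{RW04} proved that every scalar first order ODE has an exact two-point scheme, invariant under a vector field tangent to the solutions. They also treated examples with other one- and two-dimensional algebras, and they noted that their theorem is confined to first order equations. For second order ODEs, invariant three-point schemes were classified and integrated in \cite{DKW00,DKW04}. Dorodnitsyn and Kaptsov \cite{DK13} showed, case by case, that such families contain exact schemes. The classification \cite{DKW00} stops at dimension six, so it leaves out the eight-dimensional algebra of $y''=0$.

At higher order, exact invariant schemes have been found for particular equations, such as the Schwarz equation \cite{DKKW,KD25}. Campoamor-Stursberg, Rodr\'{\i}guez and Winternitz \cite{CRW16} posed the problem of identifying the equations for which invariant methods give exact solutions.

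We settle the existence part of this problem for all systems (\ref{ode}). In Section 2 we reduce it to the construction of a lattice. In Section 3 we construct a lattice that works for every system with $n\ge2$ and for all of its point symmetries at once. Section 4 determines the least number of points for a prescribed symmetry algebra, and Sections 5--7 apply this count to first and second order equations. The results are collected in a theorem in Section 8.

\section{Lie point symmetries and exact difference equations}

Let a point transformation $(x,y)\to(\tilde x,\tilde y)$ take (\ref{ode}) into a system of the same form, with right-hand side $\tilde F$ on $\tilde M$. Symmetries are the case $\tilde F=F$. Transformations are always local. Statements about them refer to short arcs of solutions near a point of $M$ at which the prolonged transformation is defined and takes its value in $\tilde M$.

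Along a given solution we have $\tilde x=\sigma(x)$ with $\sigma'\ne0$. If $\sigma'<0$, the image points are numbered in the opposite order.

The variations $\eta=\partial y/\partial\epsilon$ of the solution satisfy the linear system
\begin{equation}\label{var}
\eta^{(n)}=A\eta^{(n-1)}+B\eta^{(n-2)}+\cdots,\qquad
A=\frac{\partial F}{\partial y^{(n-1)}},\quad B=\frac{\partial F}{\partial y^{(n-2)}}.
\end{equation}
Differentiating a transformed family of solutions with respect to $\epsilon$, we find
\begin{equation}\label{gauge}
\tilde\eta(\sigma(x))=G(x)\eta(x),\qquad
G=\frac{\partial\tilde y}{\partial y}-\tilde y'\,\frac{\partial\tilde x}{\partial y}.
\end{equation}
The matrix $G$ is invertible, because $\sigma'\det G$ is the Jacobian of the transformation.

We now write down the condition for $n+1$ points to lie on one solution. As in \cite{Ol01}, we use divided differences as coordinates. Let $Y(x)$ be the solution with initial data $z\in M$ at $x_0$, and put
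\begin{equation}\label{hg}
v_j=j!\,Y[x_0,\dots,x_j]=j!\int Y^{(j)}(\lambda_0x_0+\dots+\lambda_jx_j)\,\rd\lambda .
\end{equation}
The second equality is the Hermite--Genocchi formula, with the integral taken over the standard simplex. It shows that $v_j$ is smooth also when nodes coincide, and that $v_j=y^{(j)}$ when all of them do.

The map
\[
(z,x_1,\dots,x_{n-1})\mapsto(x_0,\dots,x_{n-1},v_0,\dots,v_{n-1})
\]
is therefore the identity on the diagonal $x_0=\dots=x_{n-1}$, and its Jacobian is nonsingular there. By the inverse function theorem along a submanifold, it maps a neighbourhood $\mathcal U$ of the whole diagonal diffeomorphically onto an open set. For distinct nodes, giving the $v_j$ is the same as giving $y_0,\dots,y_{n-1}$. Thus, within $\mathcal U$, any $n$ points determine a unique solution $Y$, which depends smoothly on them.

We restrict our schemes to sequences in which every $n$ consecutive points come from an element of $\mathcal U$. On a compact arc of a solution this holds as soon as the steps are small enough.

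Express $n!\,Y[x_0,\dots,x_n]$ as a function $\mathcal F$ of the nodes and of $v_0,\dots,v_{n-1}$. The difference equation is
\begin{equation}\label{diff}
n!\,y[x_0,\dots,x_n]=\mathcal F(x_0,\dots,x_n,v_0,\dots,v_{n-1}).
\end{equation}
It says that $P_n$ lies on the solution through $P_0,\dots,P_{n-1}$, and it has the following properties.
\begin{itemize}
\item By (\ref{hg}), $\mathcal F$ is smooth and reduces to $F$ on the diagonal. So the continuous limit is (\ref{ode}).
\item Two successive groups of $n+1$ points have $n$ points in common, so they lie on the same solution. Hence property i) holds on any lattice.
\item A transformation that takes solutions into solutions takes (\ref{diff}) into the corresponding equation for $\tilde F$.
\end{itemize}

It remains to find an invariant lattice. We shall state each lattice equation as a condition on consecutive points of a solution curve. That curve is determined by the $n$ points preceding the last point of the stencil, so the lattice equation does not involve the last $y_k$. Equation (\ref{diff}) is linear in the last $y_k$, with a nonzero scalar coefficient. Consequently (\ref{jac}) holds whenever the lattice equation has a nonzero derivative with respect to the last $x_k$.

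\section{Equations of order two and higher}

Let $n\ge2$ and define a function on $M$ by
\begin{equation}\label{Q}
Q=\frac{3}{mn(n+1)}\,\tr\Bigl(DA-\frac1nA^2-\frac{2}{n-1}B\Bigr).
\end{equation}
We first show that, along corresponding solutions of two equivalent systems,
\begin{equation}\label{law}
Q(x)=\sigma'^2\,\tilde Q(\sigma(x))+\tfrac12\{\sigma,x\},\qquad
\{\sigma,x\}=\frac{\sigma'''}{\sigma'}-\frac32\Bigl(\frac{\sigma''}{\sigma'}\Bigr)^2.
\end{equation}
This means that each solution carries a projective structure. The structure is known: it comes from the Laguerre--Forsyth form of (\ref{var}), see \cite{Wi06,Se88,Db08,Ky07}. What is new here is its use as a lattice. We include a short proof of (\ref{law}), based on the idea used by Agrachev and Zelenko for Jacobi curves \cite{AZ02}.

Let $C(x,s)$ be the matrix solution of (\ref{var}) whose derivatives of order less than $n-1$ vanish at $x=s$, and whose $(n-1)$st derivative there is the unit matrix. By (\ref{var}) and its derivative, the next two derivatives at $x=s$ are $A$ and $A'+A^2+B$. With $\tau=x-s$ we thus have
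\[
C=\frac{\tau^{n-1}}{(n-1)!}\,U(x,s),\qquad
U=1+\frac{A}{n}\,\tau+\frac{A'+A^2+B}{n(n+1)}\,\tau^2+O(\tau^3),
\]
where $U$ is smooth and the coefficients are taken at $s$. Hence
\[
\ell\equiv\log\det U=\frac{\tr A}{n}\,\tau+\tr\Bigl(\frac{A'+A^2+B}{n(n+1)}-\frac{A^2}{2n^2}\Bigr)\tau^2+O(\tau^3).
\]
On the diagonal $x=s$, the operator $\partial_x\partial_s$ takes a function $f_0(s)+f_1(s)\tau+f_2(s)\tau^2+O(\tau^3)$ into $f_1'-2f_2$. This rule gives
\begin{equation}\label{mixed}
\partial_x\partial_s\ell\,\Big|_{s=x}=\frac{m(n-1)}{3}\,Q,\qquad
\partial_x\partial_s\log\Bigl|\frac{\sigma(x)-\sigma(s)}{x-s}\Bigr|\,\bigg|_{s=x}=\frac16\{\sigma,x\}.
\end{equation}
From (\ref{gauge}) and the initial conditions for $C$ we obtain
\[
\tilde C(\sigma(x),\sigma(s))=\sigma'(s)^{n-1}\,G(x)\,C(x,s)\,G(s)^{-1}.
\]
Taking determinants, we see that
\[
\tilde\ell(\sigma(x),\sigma(s))+m(n-1)\log\Bigl|\frac{\sigma(x)-\sigma(s)}{x-s}\Bigr|-\ell(x,s)
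\]
is the sum of a function of $x$ and a function of $s$. Applying $\partial_x\partial_s$ and using (\ref{mixed}), we arrive at (\ref{law}).

Now attach to each solution of (\ref{ode}) the scalar equation
\begin{equation}\label{hill}
u''+Q(x)u=0.
\end{equation}
Let $K(x,s)$ be its solution with $K=0$ and $K_x=1$ at $x=s$. By (\ref{law}), the substitution $u(x)=|\sigma'|^{-1/2}\tilde u(\sigma(x))$ relates the equations (\ref{hill}) of corresponding solutions. Therefore
\[
\tilde K(\sigma(x),\sigma(s))=\pm|\sigma'(x)\sigma'(s)|^{1/2}K(x,s),
\]
where the sign is that of $\sigma'$. It follows that the ratio
\begin{equation}\label{Rdef}
R=\frac{K(x_2,x_0)\,K(x_3,x_1)}{K(x_1,x_0)\,K(x_3,x_2)}
\end{equation}
takes the same value on four points of a solution and on their images. Since $K$ is antisymmetric, $R$ is also unchanged when the four points are numbered backwards.

We put $N=\max(n+1,4)$ and choose as lattice equation
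\begin{equation}\label{lat}
R=4\cos^2\theta,\qquad 0<\theta<\pi/N,
\end{equation}
where $\theta$ is a parameter. We consider it on quadruples for which $K(x,x_0)>0$ when $x_0<x\le x_3$, an invariant condition. The scheme (\ref{diff}), (\ref{lat}) is then taken into the scheme of $\tilde F$ by every point transformation that takes the first ODE into the second.

Let us solve (\ref{lat}). Take two solutions of (\ref{hill}) with $u_1u_2'-u_2u_1'=1$, and write $u_1+iu_2=r\re^{i\varphi}$. Then
\begin{equation}\label{phase}
\varphi'=r^{-2}>0,\qquad K(x,s)=r(x)r(s)\sin(\varphi(x)-\varphi(s)).
\end{equation}
With $\varphi_k=\varphi(x_k)$, the condition on the quadruple is $\varphi_3-\varphi_0<\pi$, and
\[
R=\frac{\sin(\varphi_2-\varphi_0)\sin(\varphi_3-\varphi_1)}{\sin(\varphi_1-\varphi_0)\sin(\varphi_3-\varphi_2)}.
\]
So $R$ is a cross-ratio in the projective parameter $t=\tan\varphi$, which satisfies $\{t,x\}=2Q$. Its derivative with respect to $\varphi_3$ is negative for $\varphi_2<\varphi_3<\varphi_0+\pi$, and this establishes (\ref{jac}).

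The values $\varphi_k=k\theta$ satisfy (\ref{lat}). Conversely, ${\rm SL}(2,\R)$ is transitive on positively ordered triples of the projective line. For any lattice we can therefore choose $u_1,u_2$ so that $\varphi_k=k\theta$ for $k=0,1,2$. The monotonicity of $R$ gives $\varphi_3=3\theta$, and so on by induction. The general solution of the scheme is thus
\begin{equation}\label{gensol}
y_k=Y(x_k),\qquad \varphi(x_k)=k\theta,
\end{equation}
where $Y$ is any solution of (\ref{ode}) and $\varphi$ is any phase of the corresponding equation (\ref{hill}).

On a compact arc $\varphi'$ has a positive lower bound. Hence (\ref{gensol}) divides the arc into pieces of length $O(\theta)$, and the scheme is exact. The arc may be arbitrarily long. This is the reason for taking $\theta>0$: a lattice with $R=4$ stays in an interval on which $\varphi$ increases by at most $\pi$.

Next we check that the scheme has no additional symmetries. Suppose that a point transformation takes the stencils for $F$ into stencils for $\tilde F$. Choose a point on a solution of (\ref{ode}) and an increasing projective parameter $t$ that vanishes there. For small $\delta>0$ the nodes
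\[
t(x_k)=\delta\tan\Bigl(\bigl(k-\tfrac{N-1}{2}\bigr)\theta\Bigr),\qquad k=0,\dots,N-1,
\]
form a stencil, because $t/\delta$ is again a projective parameter. These stencils shrink to the chosen point as $\delta\to0$. Their images lie on the image curve and satisfy (\ref{diff}) for $\tilde F$. In the limit, the image curve satisfies the ODE with right-hand side $\tilde F$ at the image point. The point and the solution were arbitrary, so the transformation takes one ODE into the other.

As a first example, take $y^{(n)}=0$. Here $Q=0$ and $K=x-s$, and the scheme is
\begin{equation}\label{free}
y[x_0,\dots,x_n]=0,\qquad S\equiv\frac{(x_2-x_0)(x_3-x_1)}{(x_1-x_0)(x_3-x_2)}=4\cos^2\theta.
\end{equation}
Lattices with constant $S$ were used in \cite{DKKW,CRW16} for equations invariant under M\"obius transformations of $x$. Equation (\ref{lat}) extends them to arbitrary equations. Indeed, from $K=\tau-Q\tau^3/6+O(\tau^4)$ we find, for steps of size $h$,
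\begin{equation}\label{expand}
R=S\Bigl[1-\frac Q3\,(x_2-x_1)(x_3-x_0)+O(h^3)\Bigr].
\end{equation}

As a nonlinear example, consider the equation of conics
\[
9y''^2y^{(5)}-45y''y'''y^{(4)}+40y'''^3=0,\qquad y''\ne0,
\]
which is invariant under ${\rm SL}(3,\R)$. Formula (\ref{Q}) gives
\[
Q=\frac{y^{(4)}}{4y''}-\frac{y'''^2}{3y''^2}.
\]
Let $[ijk]$ be the determinant with rows $(1,x_l,y_l)$, $l=i,j,k$. The six-point scheme is
\begin{equation}\label{conic}
\det\bigl(1,x_l,y_l,x_l^2,x_ly_l,y_l^2\bigr)_{l=0,\dots,5}=0,\qquad
\frac{[124]\,[135]}{[123]\,[145]}=4\cos^2\theta.
\end{equation}
To verify the second equation, note that on the parabola $y=x^2$ we have $Q=0$ and the brackets are Vandermonde determinants. There the left-hand side equals $R$ for the points $P_2,\dots,P_5$. Both quantities are projectively invariant, and every solution is locally a projective image of the parabola.

\section{Equations with a given symmetry algebra}

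Now let $n\ge1$, and let $\g$ be a finite-dimensional Lie algebra of point symmetries of (\ref{ode}). We ask for the least $N$ for which an exact $\g$-invariant scheme exists.

Near a point of $M$ we use coordinates $(x,c)$, where $c\in\R^{nm}$ is a complete set of first integrals, so that $D=\partial_x$. A symmetry permutes the solutions, hence its prolongation to $M$ has the form
\begin{equation}\label{box}
X=\xi(x,c)\,\partial_x+\zeta(c)\cdot\partial_c.
\end{equation}
The stabilizer of the solution $c$ is $\g_c=\{X\in\g:\zeta(c)=0\}$. Its elements are tangent to that solution, and they induce on it the Lie algebra
\[
\h_c=\{\xi(\cdot,c)\,\partial_x:\ X\in\g_c\}.
\]

Let $\rho$ be the rank of the linear map $X\mapsto\zeta(c)$. For $j=0,1,2$, let $\rho_j$ be the rank of $X\mapsto(\zeta,\xi,\dots,\partial_x^j\xi)$ at the point $(x,c)$. We call a point \emph{regular} if these four ranks are constant near it. Ranks are bounded and lower semicontinuous, so the regular points form an open dense subset of $M$. We work in a small coordinate box around a regular point and put
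\begin{equation}\label{d}
d=\rho_2-\rho.
\end{equation}

If $\rho_0=\rho$, then $\h_c=0$ throughout the box and $d=0$. Otherwise, at each point some element of $\h_c$ is nonzero, and we can use Lie's classification \cite[Chapter 2]{Ol95}. It states that a finite-dimensional Lie algebra of vector fields on a line, not all vanishing at a given point, has near that point the form
\begin{equation}\label{lie}
{\rm span}\{\partial_t,\ t\partial_t,\dots,\ t^{d-1}\partial_t\},\qquad d=1,2,3,
\end{equation}
in a suitable coordinate $t$. Smoothness is enough here. Once one field is straightened to $\partial_t$, all coefficients satisfy a linear ODE with constant coefficients and so are analytic in $t$.

It follows that an element of $\h_c$ is determined by its 2-jet at any point, and even by its $(d-1)$-jet. So the number (\ref{d}) is the dimension of $\h_c$ and agrees with the $d$ in (\ref{lie}). We now construct an invariant parameter on the solutions.

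\medskip\noindent
\emph{The case $d\le1$.} Introduce a further variable $\lambda$ and the vector fields $\hat X=X+\xi_x\partial_\lambda$. The map $X\mapsto\hat X$ preserves brackets. If $X$ vanishes at $(x,c)$, it induces the zero element of $\h_c$, and so $\xi_x(x,c)=0$. Hence the fields $\hat X$ span an involutive distribution of constant rank $\rho_1=\rho_0$ that does not contain $\partial_\lambda$.

By the Frobenius theorem this distribution has a first integral with nonzero $\lambda$-derivative. A level set of the integral is a graph $\lambda=\lambda(x,c)$, and $X\lambda=\xi_x$ for all $X\in\g$. This means that $[X,\re^\lambda\partial_x]=0$. If we define $t$ on each solution by $\rd t=\re^{-\lambda}\rd x$, the differences of $t$ are invariant. We take the lattice equation
\begin{equation}\label{l1}
t_1-t_0=\epsilon.
\end{equation}

\medskip\noindent
\emph{The cases $d=2$ and $d=3$.} Since $\rho$ is constant, $\g_c$ has a basis depending smoothly on $c$. Some $d$ of its elements give a basis of $\h_c$, with nonvanishing Wronskian. So the coefficients $\xi$ of the elements of $\h_c$ are the solutions of a linear ODE of order $d$, whose coefficients are smooth in $(x,c)$. By (\ref{lie}) a local basis of solutions is $t^j/t'$, $0\le j<d$. The ODE is therefore
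\begin{align*}
\xi''+a\xi'+a'\xi&=0, & a&=t''/t' && (d=2),\\
\xi'''+4q\xi'+2q'\xi&=0, & 2q&=\{t,x\} && (d=3).
\end{align*}
Thus $a$, respectively $q$, is a smooth function determined by $\g$.

The parameters $t$ in which $\h_c$ takes the form (\ref{lie}) are exactly the solutions of $t''/t'=a$, respectively $\{t,x\}=2q$. They can be chosen to depend smoothly on $c$. On each solution they are unique up to affine, respectively M\"obius, transformations.

The flow of an element of $\g$ maps $\g$ into itself. If it takes the solution $c$ into $\tilde c$, it takes $\h_c$ onto $\h_{\tilde c}$, and so it preserves this class of parameters. The following lattice equations are therefore invariant:
\begin{align}
t_2-2t_1+t_0&=0 && (d=2),\label{l2}\\
\frac{(t_2-t_0)(t_3-t_1)}{(t_1-t_0)(t_3-t_2)}&=4 && (d=3).\label{l3}
\end{align}

Each of (\ref{l1}), (\ref{l2}), (\ref{l3}) has a nonzero derivative with respect to the last node, and each is solved by $t_k=t_0+k\epsilon$. Together with (\ref{diff}) we obtain, in the box, an exact $\g$-invariant scheme on
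\begin{equation}\label{Nmin}
N=\max(n,d)+1
\end{equation}
points.

No smaller number will do. Since $N\ge n+1$ in any case, we only have to exclude $2\le N\le d$. Consider any exact scheme on $N$ points, and one of its stencils in the box. The stencil lies on some solution $c$, at distinct values $t_0,\dots,t_{N-1}$ of the parameter in (\ref{lie}). Because $N-1\le d-1$, some $X\in\g_c$ induces on this solution the vector field
\begin{equation}\label{obst}
(t-t_0)(t-t_1)\cdots(t-t_{N-2})\,\partial_t.
\end{equation}
As $X$ is tangent to the solution curve, it vanishes at $P_0,\dots,P_{N-2}$, but not at $P_{N-1}$. So $\pr^DX$ moves the last point only. By (\ref{jac}) it cannot annihilate all the $E_a$, and (\ref{prd}) fails.

The algebra $\h_c$ is a quotient of a subalgebra of $\g$. Hence $d\le2$ if $\g$ is solvable, and $d\le1$ if $\g$ is nilpotent or compact.

\section{First order equations}

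For $n=1$, formula (\ref{Nmin}) gives two, three or four points. An exact invariant two-point scheme exists near a regular point if and only if $d\le1$. The theorem of \cite{RW04} concerns the case $m=1$ with $\g$ spanned by one field $\xi(x,y)D$, for which $d=1$. The examples in that paper also have $d\le1$.

The restriction on $d$ is a real one. Consider the separable equation
\[
y'=\frac{\alpha'(x)}{\beta'(y)},\qquad \alpha'\beta'\ne0,
\]
with first integral $c=\beta(y)-\alpha(x)$. In the coordinates $(\alpha,c)$ it admits the algebras
\[
\g^{(j)}={\rm span}\{\partial_c,\ \partial_\alpha,\dots,\ \alpha^{j-1}\partial_\alpha\},\qquad j=1,2,3.
\]
The first of them is the one used in \cite{RW04}. For $\g^{(j)}$ we have $d=j$, so exactly $j+1$ points are needed. The scheme consists of $c_1=c_0$ and of (\ref{l1}), (\ref{l2}) or (\ref{l3}), with $t=\alpha(x)$.

The entire symmetry algebra of a first order system contains $\xi(x,y)D$ for every function $\xi$. It therefore contains a field of the type (\ref{obst}) for every $N$, and no exact scheme is invariant under all of it.

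\section{Second order equations}

Let $n=2$, $m=1$ and $p=y'$. Section 3 provides a four-point scheme, and we now determine when three points are enough. We use the relative invariants of Tresse,
\begin{align*}
I&=F_{pppp},\\
H&=D^2F_{pp}-4DF_{yp}-F_pDF_{pp}+4F_pF_{yp}-3F_yF_{pp}+6F_{yy}.
\end{align*}
Two known facts are needed \cite{Tr96,Kr09}. First, $I$ and $H$ both vanish identically if and only if the equation is locally equivalent to $y''=0$. Second, they have the weights $(-2,3)$ and $(2,1)$. In the notation of (\ref{gauge}) this means
\begin{equation}\label{tresse}
\tilde I=\sigma'^2G^{-3}I,\qquad \tilde H=\sigma'^{-2}G^{-1}H.
\end{equation}

Along a solution, let $w=\exp\int F_p\,\rd x$. Up to a constant factor this is the Wronskian of (\ref{var}). By (\ref{gauge}) it transforms as $\tilde w={\rm const}\cdot G^2w/\sigma'$. Combining this with (\ref{tresse}), we find that each of the forms
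\begin{equation}\label{aff}
\rd t=|H|^{2/5}w^{1/5}\,\rd x\quad(H\ne0),\qquad
\rd t=I^{-2}w^{-3}\,\rd x\quad(I\ne0)
\end{equation}
is preserved by all point transformations, up to a factor that is constant along the solution.

Equations (\ref{diff}) and (\ref{l2}), with $t$ from (\ref{aff}), thus form an exact three-point scheme on the open set $H\ne0$, respectively $I\ne0$. It is invariant under all point symmetries, discrete ones included. No regularity assumption is involved.

For $y''=0$, the stabilizer of the solution $y=0$ in $\mathfrak{sl}(3,\R)$ contains
\[
\partial_x,\qquad x\partial_x,\qquad x^2\partial_x+xy\partial_y,
\]
and the algebra acts transitively on the solutions. So $d=3$, and every linearizable equation needs four points. For $y''=0$ the scheme is (\ref{free}) with $n=2$, and it keeps all eight symmetries. The six-dimensional affine subalgebra has $d=2$, in agreement with the three-point classification \cite{DKW00}.

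For an equation $y''=F(x,y)$ with $F_{yy}\ne0$, the lattice (\ref{aff}) is uniform in $\int|F_{yy}|^{2/5}\rd x$. Take, for instance,
\[
y''=y^{-3},\qquad y>0,
\]
so that $\rd t=\rd x/y^2$. The solutions are the amplitudes $r$ in (\ref{phase}) for $Q=0$, and $t$ is the phase $\varphi$. Therefore
\[
J_{kl}\equiv\frac{x_l-x_k}{y_ky_l}=\sin(t_l-t_k),
\]
and for small steps the scheme reads
\[
J_{12}=J_{01},\qquad J_{02}=2J_{01}\sqrt{1-J_{01}^2}.
\]
Invariant schemes for this equation were obtained from its $\mathfrak{sl}(2,\R)$ symmetry in \cite{DKW04,DK13}. Here the symmetry was not used.

\section{Systems of second order equations}

Let $n=2$ and $m\ge2$. The point symmetry algebra is finite-dimensional \cite{Fe95}, so Section 4 applies to it. The trace-free matrix
\begin{equation}\label{W}
W=B+\tfrac14A^2-\tfrac12DA+Q\cdot1
\end{equation}
is the Wilczynski invariant of the system \cite{Db08,CDT13}. We show that $d=3$ implies $W=0$. Three points are then enough near any regular point at which $W\ne0$.

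Along a solution, choose an increasing $t$ with $\{t,x\}=2Q$ and an invertible matrix $T$ with $T'=AT/2$. The substitution $\eta=(t')^{-1/2}T\chi(t)$ brings (\ref{var}) to the form
\[
\ddot\chi=V\chi,\qquad V=(t')^{-2}\,T^{-1}WT,\qquad \tr V=0,
\]
where a dot is a $t$-derivative.

Suppose that $X\in\g_c$ induces the field $f(t)\partial_t$ on the solution. Differentiating (\ref{gauge}) along the flow of $X$, we obtain an operator $\chi\mapsto f\dot\chi+\Lambda(t)\chi$ that takes solutions of $\ddot\chi=V\chi$ into solutions. The conditions for this are
\[
\ddot f\cdot1+2\dot\Lambda=0,\qquad f\dot V+2\dot fV+\ddot\Lambda+[\Lambda,V]=0.
\]
Taking traces, we see that $f$ is a polynomial of degree at most two. Then $\Lambda=\Lambda_0-\frac12\dot f\cdot1$ with a constant matrix $\Lambda_0$, and
\[
f\dot V+2\dot fV=[V,\Lambda_0].
\]

If $d=3$, the functions $f=1,t,t^2$ all occur. The entries of $V$ then span a finite-dimensional space that is invariant under
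\[
\frac{\rd}{\rd t},\qquad t\frac{\rd}{\rd t}+2,\qquad t^2\frac{\rd}{\rd t}+4t.
\]
Invariance under the first operator makes its elements exponential polynomials, and invariance under the second excludes the exponentials. The third operator raises the degree of every nonzero polynomial. So the space is zero, and $W=0$.

The free system $y''=0$ has $d=3$, as in Section 6. In contrast with the scalar case, it is not the only one. Consider
\begin{equation}\label{pp}
y_1''=0,\qquad y_2''=(y_1')^3,
\end{equation}
where the subscripts now label components. Its symmetry algebra has dimension 9 \cite{CDT13}, against 15 for the free system, so the two systems are not equivalent. The symmetries
\[
\partial_x,\qquad x\partial_x-y_2\partial_{y_2},\qquad
x^2\partial_x+xy_1\partial_{y_1}+\bigl(xy_2+\tfrac12y_1^3\bigr)\partial_{y_2}
\]
stabilize the solution $y=0$. The symmetries
\[
\partial_{y_1},\qquad \partial_{y_2},\qquad x\partial_{y_2},\qquad x\partial_{y_1}+\tfrac32y_1^2\partial_{y_2}
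\]
move this solution into any other one. Hence $d=3$ everywhere, and (\ref{pp}) needs four points.

\section{Conclusions}

Any equation can be made exact on a lattice by requiring $n+1$ points to lie on one solution. The difficulty is to choose the lattice invariantly. Near a regular point, the only obstruction comes from the symmetries that slide a solution along itself. They induce an algebra of dimension at most three, so four consecutive points always suffice to define the lattice. The precise statement is as follows.

\medskip\noindent
{\bf Theorem.} \emph{Consider a smooth system (\ref{ode}) of $m$ ODEs of order $n$.}
\begin{enumerate}
\item[(a)] \emph{If $n\ge2$, equations (\ref{diff}) and (\ref{lat}) form an exact scheme on $\max(n+1,4)$ points, defined along all solutions. A point transformation takes one such system into another if and only if it takes the scheme of the first into the scheme of the second. In particular, the ODE and its scheme have the same point symmetries.}

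\item[(b)] \emph{Let $n\ge1$, and let $\g$ be any finite-dimensional Lie algebra of point symmetries. The regular points are open and dense in $M$. Near each of them, the least number of points of an exact $\g$-invariant scheme is $\max(n,d)+1$, where $d=\dim\h_c\le3$.}

\item[(c)] \emph{If the entire point symmetry algebra is to be preserved, the least number of points is:}
\begin{itemize}
\item \emph{$n+1$, for every system with $n\ge3$;}
\item \emph{$3$, for $n=2$ and $m=1$, near every point at which $I$ or $H$ is nonzero;}
\item \emph{$4$, for $n=2$ and $m=1$, if the equation is linearizable;}
\item \emph{$3$, for $n=2$ and $m\ge2$, near every regular point at which $W\ne0$.}
\end{itemize}
\emph{For $n=1$ no finite number of points suffices.}
\end{enumerate}

\noindent
{\it Proof.} Section 2 shows that (\ref{diff}) has the right continuous limit, satisfies i), and is preserved by point transformations.

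For (a), the transformation law (\ref{law}) makes $R$ an invariant, so equivalent systems have equivalent schemes. Condition (\ref{jac}) and property ii) follow from (\ref{phase}) and (\ref{gensol}). The converse implication was obtained in Section 3 by shrinking the stencils to a point.

For (b), the lattices (\ref{l1}), (\ref{l2}) and (\ref{l3}) give schemes on $\max(n,d)+1$ points, and the vector field (\ref{obst}) excludes any smaller number.

In (c), the case $n\ge3$ follows from (a), since $N\ge n+1$ for every scheme. For $n=2$ and $m=1$, the three-point schemes are given by (\ref{aff}). For linearizable equations four points suffice by (a), and they are necessary by (b), since $d=3$. For $n=2$ and $m\ge2$, Section 7 gives $d\le2$, and (b) applies. The case $n=1$ was treated in Section 5. \hfill QED

\medskip
We add three comments.
\begin{enumerate}
\item As in \cite{RW04}, the scheme is defined through the solutions of the ODE, and in general it has no closed form. However, the symmetries need not be known in part (a), and $Q$ is given explicitly by (\ref{Q}). The expansions of (\ref{diff}) and (\ref{lat}) in powers of the steps, such as (\ref{expand}), are obtained by differentiating $F$, without any integration.

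\item For $m=1$ and $n\ge3$, contact transformations also act on variations by a law of the form (\ref{gauge}), where $G$ is the multiplier of the form $\rd y-y'\rd x$. The proof of (\ref{law}) uses nothing else. If each node is given the slope of the solution curve on which the sequence lies, contact symmetries therefore also take solutions of (\ref{diff}), (\ref{lat}) into solutions.

\item Part (b) makes no claim at singular points. For $y'=0$ and $X=x\partial_x+y\partial_y$ we have $d=0$ at regular points. Yet no stencil of an exact invariant two-point scheme can start at the origin, because $X$ vanishes only there. We have also not listed all second order systems with $d=3$, nor treated systems whose equations have different orders.
\end{enumerate}

The theorem shows that the correspondence between continuous and discrete models, found in \cite{RW04} for first order equations and in \cite{DK13} for second order equations with symmetries, holds at every order and for systems. For $n\ge2$ it retains the solutions, the full point symmetry group, and the point equivalences between different equations.

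\end{document}
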